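\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sep}{sep}

\title{Separation choosability of bipartite graphs\\ is not logarithmic in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A list assignment has maximum separation if adjacent vertices never have two colours in common. Esperet, Kang and Thomass\'e conjectured that, under this restriction, lists of size $O(\log\Delta)$ suffice to colour any bipartite graph of maximum degree $\Delta$. We disprove this: there are $\Delta$-regular bipartite graphs of arbitrarily large girth whose separation choosability is $\Omega(\log^2\Delta)$. Even with no restriction on the lists or the girth, this improves on the bound $\Omega(\log^2\Delta/(\log\log\Delta)^3)$ with which Yu and Yu recently refuted the Alon--Krivelevich conjecture. Our graphs are sampled from a Gaussian kernel, and we locate a conflict in every colouring by means of a zero mode of a Dirac operator.
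\end{abstract}

\section{Introduction}\label{sec:intro}

In {\em list colouring}, which goes back to Vizing~\cite{Viz76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT80}, each vertex of a graph must take its colour from its own list. We are concerned with how much easier this becomes if the lists of adjacent vertices are almost disjoint, as proposed by Kratochv\'il, Tuza and Voigt~\cite{KTV98}.
A {\em $k$-list-assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of $k$ colours, and an {\em $L$-colouring} picks one colour from each list. The {\em choosability} $\ch(G)$ is the smallest $k$ for which every $k$-list-assignment $L$ admits a proper $L$-colouring. If $|L(u)\cap L(v)|\le 1$ whenever $u$ and $v$ are adjacent, then $L$ has {\em maximum separation}. Considering only such assignments gives the {\em separation choosability} $\ch_{\sep}(G)$, which is thus at most $\ch(G)$. The gap can be large, since $\ch_{\sep}(G)=O(\sqrt\Delta)$ for every graph of maximum degree $\Delta$~\cite{KTV98}.

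We begin by recalling what is known for bipartite graphs. Erd\H{o}s, Rubin and Taylor~\cite{ERT80} found the asymptotic choosability of $K_{d,d}$, and F\"uredi, Kostochka and Kumbhat~\cite{FKK14} showed that separation does not change it: as $d\to\infty$,
\begin{align}\label{eqn:complete}
\ch_{\sep}(K_{d,d})\sim\ch(K_{d,d})\sim\log_2 d.
\end{align}
Alon~\cite{Alo00} proved that $\ch(G)=\Omega(\log d)$ whenever $G$ has minimum degree $d$. Esperet, Kang and Thomass\'e~\cite{EKT19} obtained the same lower bound for $\ch_{\sep}(G)$ if $G$ is bipartite. In the opposite direction, Alon and Krivelevich~\cite{AlKr98} conjectured that $\ch(G)=O(\log\Delta)$ for bipartite $G$ of maximum degree $\Delta$, and they confirmed this for random bipartite graphs. Esperet, Kang and Thomass\'e report that their work grew out of the following weaker statement.

\begin{conjecture}[Esperet, Kang and Thomass\'e {\cite[Conj.~4.2]{EKT19}}]\label{conj:EKT}
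Bipartite graphs of maximum degree $\Delta$ have separation choosability $O(\log\Delta)$.
\end{conjecture}
\noindent
The other conjectures of~\cite{EKT19} have since been proved, by Kwan, Letzter, Sudakov and Tran~\cite{KLST20} and by Martinsson~\cite{Mar25}. The conjecture of Alon and Krivelevich, on the other hand, was very recently disproved.

\begin{theorem}[Yu and Yu~\cite{YuYu26}]\label{thm:YuYu}
For infinitely many $\Delta$, there is a $\Delta$-regular bipartite graph $G$ with $\ch(G)\ge(\frac1{32}-o(1))\log^2\Delta/(\log\log\Delta)^3$.\qed
\end{theorem}

This does not settle Conjecture~\ref{conj:EKT}. The lists of Yu and Yu are the $k$-subsets of a palette of $2k-1$ colours, and adjacent lists may share about $2\sqrt{k\log k}$ colours. No other choice of edges can repair this. Indeed, if the palette is $\mathbb{Z}_{2k-1}$, then every list contains two consecutive colours $i$ and $i+1$, and we may let the vertex take $i$. Under maximum separation this colouring is proper, whatever the graph. More generally, separation allows a colour to be made safe by the presence of a second colour in the list, and a counterexample must defeat every strategy of this kind.

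Our main result is that Conjecture~\ref{conj:EKT} is nevertheless false, even for graphs that are locally trees.

\begin{theorem}\label{thm:main}
There is a constant $C>0$ such that, for all integers $\Delta\ge2$ and $g\ge 3$, some $\Delta$-regular bipartite graph $G$ of girth at least $g$ satisfies $\ch_{\sep}(G)\ge C\log^2\Delta$.
\end{theorem}
\noindent
In particular, the lower bound of~\cite{EKT19} is not the true order for all regular bipartite graphs, and the graphs in~\eqref{eqn:complete} are far from extremal. As $\ch(G)\ge\ch_{\sep}(G)$, we also remove the factor $(\log\log\Delta)^3$ from Theorem~\ref{thm:YuYu}. A consequence for adaptable choosability is given in Subsection~\ref{sub:adapt}.

From Yu and Yu we take the idea of joining vertices whose lists are nearly opposite, and of seeking a conflict under a probability measure that is tailored to the given colouring. They find a product measure by Brouwer's fixed-point theorem. We work in $\R^N$, and our measure is the square of a zero mode of a Dirac operator with a potential. This tool comes from Witten~\cite{Wit82}, and our use of it is inspired by Gromov's cube inequality~\cite{Gro19} and its proof by Wang, Xie and Yu~\cite{WXY21}. Separation calls for an additional estimate, which shows that the zero mode leaks across a wide band where colours are offered to neither side of the graph.

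In Section~\ref{sec:sep} we derive Theorem~\ref{thm:main} from three analytic lemmas, which are proved in Sections~\ref{sec:walls} and~\ref{sec:gauss}. Logarithms are natural unless a base is shown.

\section{Separation choosability of bipartite graphs}\label{sec:sep}

Here is the idea of the construction. The colours are $1,\dots,N$, and each side of the graph consists of points $x\in\R^N$. For a large constant $W$, colour $i$ is offered to $x$ on the first side if $x_i>W$, and on the second side if $x_i<-W$. An edge jumps across the band $[-W,W]$ in one coordinate and takes a small Gaussian step in all the others, so its ends share just one colour.

Given a colouring, we put up a wall that keeps $x_i$ below $W$ wherever the first side uses colour $i$ nearby, and similarly a wall that keeps $x_i$ above $-W$ for the second side. If the two sides seldom use the same colour near the same point, then for each $i$ one of the two walls is usually absent. We show that there is then a point that respects all the walls and has many coordinates outside the band. Such a point has a long list but no colour, which is absurd.

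We need some notation. Write $\pi_i:\R^N\to\R^{N-1}$ for the map that deletes coordinate $i$. Lipschitz constants refer to the Euclidean norm $|\cdot|$. The {\em Fisher information} of a random point $Z$ with density $\rho$ is $I(Z)=4\int|\nabla\sqrt\rho|^2$. It does not increase when we delete a coordinate or add an independent random vector (cf.~\cite{Sta59}). The first lemma supplies the point between the walls.

\begin{lemma}\label{lem:walls}
There is a constant $\eta>0$ with the following property. Let $W\ge3$, $\delta=e^{-4W}/1000$, $N\ge2$ and $\zeta>0$. For each $i\in[N]$, let $\ell_i,r_i:\R^N\to[W-1,W+1]$ be $\eta$-Lipschitz functions that do not depend on coordinate $i$. Then there is a random point $Z\in\R^N$, with finite second moment and $I(Z)\le12N$, such that
\begin{align}\label{eqn:between}
\Pr\big(-\ell_i(Z)<Z_i<r_i(Z)\text{ for all }i\big)\ge1-\zeta
\end{align}
and at least one of the following holds:
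\begin{enumerate}
\item[\rm(a)] $\Exp\,|\{i:|Z_i|\ge W+\frac12\}|\ge\delta N$;
\item[\rm(b)] $\Pr\big(\ell_i(Z)<W+1\text{ and }r_i(Z)<W+1\big)>\frac12$ for some $i$.
\end{enumerate}
\end{lemma}
\noindent
It is essential that $\eta$ does not depend on $W$.

The other two lemmas make sense of the word ``nearby''. For $s>0$, let $\gamma_s$ be the density of a centred Gaussian vector in $\R^n$ with independent coordinates of variance $s$. For measurable $F\subseteq\R^n$, put
\[
u_F(z)=\int_F\gamma_s(x-z)\,dx.
\]

\begin{lemma}\label{lem:lipschitz}
If $F$ is bounded and has positive measure, then $\sqrt{\log(1/u_F)}$ is $(2s)^{-1/2}$-Lipschitz.
\end{lemma}

\begin{lemma}\label{lem:entropy}
Let $t\ge1$, and let $Z\in\R^n$ be a random point with finite second moment and $sI(Z)\le12t$. Suppose that, with probability at least $1/2$, both $u_F(Z)$ and $u_{F'}(Z)$ are at least $e^{-4t}$. Then there are probability densities $p$ and $p'$ on $\R^n$ such that
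\[
\int_F\int_{F'}\min\{p(x),p'(y)\}\,\gamma_{2s}(x-y)\,dy\,dx\ge e^{-180t}.
\]
\end{lemma}

\subsection{A weighted counterexample}\label{sub:weighted}

Take $\eta$ from Lemma~\ref{lem:walls}, which we may assume is at most $1$, and fix the constants
\[
\kappa=2/\eta^2,\qquad W=\lceil\sqrt{200\kappa}\,\rceil,\qquad R=W+2,\qquad\delta=e^{-4W}/1000.
\]
Let $t$ be a sufficiently large integer, and set
\[
s=\kappa/t,\qquad N=\lfloor t^2/\kappa\rfloor,\qquad k=\lceil\delta N/4\rceil,\qquad m=t^4.
\]
Cut $[-R,R]^N$ into $(2Rm)^N\le\exp(t^3)$ open cubes of side $1/m$, which we call {\em cells}. For a cell $Q$ and any $x\in Q$, let
\[
S^+(Q)=\{i:x_i>W\}\qquad\text{and}\qquad S^-(Q)=\{i:x_i<-W\}.
\]
These sets do not depend on the choice of $x$, as $W$ is an integer. Let $V_1$ be the set of cells with $|S^+(Q)|\ge k$ and $V_2$ the set of cells with $|S^-(Q)|\ge k$. We treat $V_1$ and $V_2$ as disjoint, so a cell may appear once on each side. For $Q\in V_1$ and $Q'\in V_2$ such that $S^+(Q)\cap S^-(Q')$ consists of a single colour $i$, define the weight
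\[
w(Q,Q')=e^{-t}m^{-(N-1)}\sup\{\gamma_{2s}(x-y):x\in\pi_iQ,\ y\in\pi_iQ'\}.
\]
All other pairs have weight $0$. For $X\subseteq V_1$ and $Y\subseteq V_2$, write $w(X,Y)$ for the total weight of the pairs in $X\times Y$.

\begin{proposition}\label{prop:weighted}
The following hold if $t$ is large enough.
\begin{enumerate}
\item[\rm(i)] The total weight at each element of $V_1\cup V_2$ is at most $1$.
\item[\rm(ii)] Choose any colours $f(Q)\in S^+(Q)$ for $Q\in V_1$ and $f'(Q')\in S^-(Q')$ for $Q'\in V_2$. Then there are a colour $i$ and nonempty sets $X\subseteq f^{-1}(i)$ and $Y\subseteq f'^{-1}(i)$ such that $w(X,Y)\ge e^{-183t}(|X|+|Y|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $(x,y)$ ranges over $\pi_iQ\times\pi_iQ'$, the value of $|x-y|^2$ varies by at most $8RN/m$. So $\log\gamma_{2s}(x-y)$ varies by at most $2RN/(sm)\le\log2$. If $i$ is the common colour of $Q$ and $Q'$, it follows that
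\[
w(Q,Q')\le2e^{-t}\int_{\pi_iQ'}\gamma_{2s}(x-y)\,dy\qquad\text{for every }x\in\pi_iQ.
\]
There are $N$ choices of $i$, and $2Rm$ cells with any given image under $\pi_i$. Hence the total weight at $Q$ is at most $4RmNe^{-t}\le1$. The same applies to $Q'$, which proves (i).

For (ii), let $F_i\subseteq\R^{N-1}$ be the union of the sets $\pi_iQ$ with $f(Q)=i$, and define $F_i'$ likewise from $f'$. For $z\in\R^N$, put $u_i(z)=u_{F_i}(\pi_iz)$ and $u_i'(z)=u_{F_i'}(\pi_iz)$. The walls are $r_i=\theta(u_i)$ and $\ell_i=\theta(u_i')$, where $\theta(0)=W+1$ and otherwise
\[
\theta(u)=W-1+2\min\Big\{1,\max\Big\{0,\sqrt{t^{-1}\log(1/u)}-1\Big\}\Big\}.
\]
They do not depend on coordinate $i$. By Lemma~\ref{lem:lipschitz} they have Lipschitz constant at most $2/\sqrt{2st}=\eta$. Note that
\begin{align}\label{eqn:thresholds}
\theta(u)>W-1\iff u<e^{-t},\qquad\theta(u)<W+1\iff u>e^{-4t}.
\end{align}
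Let $Z$ be given by Lemma~\ref{lem:walls} with $\zeta=\delta/4$.

We first rule out alternative (a). If it holds, then with probability at least $\delta/2$ there are at least $\delta N/2$ coordinates with $|Z_i|\ge W+\frac12$. Let $\xi\in\R^N$ have density $\gamma_s$ and be independent of $Z$. Let $\mathcal{A}$ be the event that $Z$ has that many such coordinates, that $-\ell_i(Z)<Z_i<r_i(Z)$ for all $i$, and that $|\xi_i|<\frac12$ for all $i$. Then
\[
\Pr(\mathcal{A})\ge\delta/4-2Ne^{-1/(8s)}\ge\delta/8.
\]
On $\mathcal{A}$, the point $Z+\xi$ almost surely lies in a cell $Q$, and $|S^+(Q)|+|S^-(Q)|\ge\delta N/2$. So $Q$ belongs to $V_1$ or to $V_2$. Suppose that $Q\in V_1$, and let $i=f(Q)$. Then $\pi_i(Z+\xi)\in F_i$. Moreover $Z_i+\xi_i>W$, so $r_i(Z)>Z_i>W-1$, and~\eqref{eqn:thresholds} gives $u_i(Z)<e^{-t}$. But $u_i(Z)$ is precisely the conditional probability, given $Z$, that $\pi_i(Z+\xi)\in F_i$. Therefore, for each $i$,
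\[
\Pr\big(u_i(Z)<e^{-t}\text{ and }\pi_i(Z+\xi)\in F_i\big)\le e^{-t}.
\]
The case $Q\in V_2$ is symmetric. We conclude that $\Pr(\mathcal{A})\le2Ne^{-t}<\delta/8$, a contradiction.

So (b) holds for some colour $i$, which we now fix. By~\eqref{eqn:thresholds}, with probability more than $1/2$ both $u_i(Z)$ and $u_i'(Z)$ exceed $e^{-4t}$. Since $sI(\pi_iZ)\le12sN\le12t$, Lemma~\ref{lem:entropy} applies to $\pi_iZ$, $F_i$ and $F_i'$, and yields densities $p$ and $p'$ on $\R^{N-1}$. In the integral of that lemma, the pairs $(x,y)$ that differ by more than $2W$ in some coordinate contribute at most
\[
2Ne^{-W^2/s}\le2Ne^{-200t},
\]
as we see by bounding the minimum by $p(x)$. The remaining pairs thus contribute at least $e^{-181t}$.

For each of the cubes that make up $F_i$, choose one cell $Q\in f^{-1}(i)$ that projects onto it, and let $U$ be the set of chosen cells. Put $P(Q)=\int_{\pi_iQ}p$ for $Q\in U$. Define $U'$ and $P'$ in the same way from $F_i'$, $f'$ and $p'$. Let $Q\in U$ and $Q'\in U'$, and suppose that $\pi_iQ\times\pi_iQ'$ contains one of the remaining pairs. Then no colour $j\ne i$ lies in both $S^+(Q)$ and $S^-(Q')$, so $S^+(Q)\cap S^-(Q')=\{i\}$. By the definition of $w$, the contribution of $\pi_iQ\times\pi_iQ'$ to the integral is at most $e^tw(Q,Q')\min\{P(Q),P'(Q')\}$. Hence
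\[
\sum_{Q\in U,\,Q'\in U'}w(Q,Q')\min\{P(Q),P'(Q')\}\ge e^{-182t}\ge e^{-183t}\Big(\sum_{U}P+\sum_{U'}P'\Big).
\]
With $X_\lambda=\{Q\in U:P(Q)>\lambda\}$ and $Y_\lambda=\{Q'\in U':P'(Q')>\lambda\}$, this says that
\[
\int_0^\infty\Big(w(X_\lambda,Y_\lambda)-e^{-183t}(|X_\lambda|+|Y_\lambda|)\Big)\,d\lambda\ge0.
\]
The integrand vanishes when both sets are empty, and they are not both empty for small $\lambda$. So for some $\lambda$ we have $w(X_\lambda,Y_\lambda)\ge e^{-183t}(|X_\lambda|+|Y_\lambda|)>0$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

We turn the weights into a graph by blowing up and sampling, in the manner of Ne\v{s}et\v{r}il and R\"odl~\cite{NeRo89}. We use the fact that $d$-regular bipartite graphs of girth at least $g$ exist for all $d$ and $g$: take bipartite double covers of the graphs of Erd\H{o}s and Sachs~\cite{ErSa63}.

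\begin{proof}[Proof of Theorem~\ref{thm:main}]
By decreasing $C$, we may assume that $\Delta$ is large. Let $t=\lfloor(\log\Delta)/185\rfloor$, and keep the notation of Subsection~\ref{sub:weighted}. Then $k=\Omega(\log^2\Delta)$, so it suffices to find a suitable graph with an uncolourable $k$-list-assignment of maximum separation. Put $D=24N^2e^{183t}$, so that $6D\le\Delta$. Write $V=V_1\cup V_2$, and let $n$ be a multiple of $N$ that is sufficiently large in terms of $\Delta$ and $g$.

Replace every element of $V$ by $n$ copies. Join each copy of $Q\in V_1$ to each copy of $Q'\in V_2$ independently with probability $Dw(Q,Q')/n$. By Proposition~\ref{prop:weighted}(i), every expected degree is at most $D$. Give each copy of $Q\in V_1$ a list of $k$ colours from $S^+(Q)$, and each copy of $Q'\in V_2$ a list of $k$ colours from $S^-(Q')$. This assignment $L$ has maximum separation, because $w(Q,Q')=0$ unless $|S^+(Q)\cap S^-(Q')|=1$.

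A {\em test} of {\em size} $j$ consists of nonempty sets $X\subseteq V_1$ and $Y\subseteq V_2$ with $|X|+|Y|=j$ and $w(X,Y)\ge e^{-183t}j$, together with a choice of $n/N$ copies of every element of $X\cup Y$. There are at most $(|V|2^n)^j\le4^{nj}$ tests of size $j$. The expected number of edges spanned by the chosen copies is
\[
(n/N)^2\cdot(D/n)\cdot w(X,Y)\ge24nj.
\]
By a Chernoff bound (cf.~\cite[Thm.~2.8]{JLR00}), they span fewer than $12nj$ edges with probability at most $e^{-3nj}$. As $\sum_{j\ge2}(4e^{-3})^{nj}<1/4$, with probability more than $3/4$ every test spans at least $24n$ edges.

Now delete all edges at vertices of degree more than $\Delta$, and one edge from each cycle of length less than $g$. The expected number of such cycles is at most $\sum_{j<g}(|V|D)^j\le n$. Given that an edge is present, each of its ends has $\Delta$ further neighbours with probability at most $(eD/\Delta)^\Delta\le2^{-\Delta}$. So the expected number of edges at vertices of degree more than $\Delta$ is at most
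\[
2^{1-\Delta}Dn|V_1|\le2^{1-\Delta}\Delta\exp(t^3)\,n\le n.
\]
By Markov's inequality, with probability at least $1/2$ we delete at most $4n$ edges in all. Thus we can obtain a bipartite graph $G_0$, of maximum degree at most $\Delta$ and girth at least $g$, in which every test spans an edge.

Consider any $L$-colouring of $G_0$. For each element of $V$, select a colour that appears on at least $n/N$ of its copies. Proposition~\ref{prop:weighted}(ii) applied to this selection gives a test whose chosen copies all have the same colour. So the colouring is not proper.

It remains to make the graph regular. Write down a sequence $v_1,\dots,v_d$ in which each vertex $v$ of $G_0$ occurs $\Delta-\deg(v)$ times. If $d=0$ we are done. Otherwise, let $H$ be a $d$-regular bipartite graph of girth at least $g$, and split its edges into perfect matchings $M_1,\dots,M_d$. Take a copy of $G_0$ for each vertex of $H$, and for each edge in $M_j$ join the two corresponding copies of $v_j$. The resulting graph $G$ is $\Delta$-regular and bipartite. A cycle of $G$ either lies in one copy of $G_0$ or traces a closed trail in $H$, so $G$ has girth at least $g$. Each copy of $G_0$ is induced. Use $L$ on one of them, and give all other vertices pairwise disjoint lists of new colours. This shows that $\ch_{\sep}(G)>k$.
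\end{proof}

\subsection{Adaptable choosability}\label{sub:adapt}

Suppose that each edge of $G$ is labelled with a colour, and that a vertex colouring need only avoid giving both ends of an edge the colour of its label. The smallest list size that always allows this is the {\em adaptable choosability} $\ch_a(G)$ of Kostochka and Zhu~\cite{KoZh08}. Labelling each edge with the common colour of its ends shows that $\ch_{\sep}(G)\le\ch_a(G)\le\ch(G)$, see~\cite[Prop.~2.3]{EKT19}. So the analogue of Conjecture~\ref{conj:EKT} fails for this parameter too.

\begin{corollary}\label{cor:adapt}
There is a constant $C>0$ such that, for all integers $\Delta\ge2$ and $g\ge3$, some $\Delta$-regular bipartite graph $G$ of girth at least $g$ satisfies $\ch(G)\ge\ch_a(G)\ge C\log^2\Delta$.\qed
\end{corollary}

\section{Random points between moving walls}\label{sec:walls}

In this section we prove Lemma~\ref{lem:walls}. If the walls were constant, then we could take the coordinates of $Z$ to be independent, each with a density that decays exponentially away from the origin and is negligible beyond the walls. In general the walls for each coordinate depend on all the other coordinates, and no joint density need have these conditional distributions. An index argument gives a joint density that comes close enough.

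Throughout, $\|\cdot\|$ is the $L^2$ norm and $q=e^{-4W}$. Let $\cB$ be the Hilbert space of functions $f$ such that $f$, $\nabla f$ and $|x|f$ are square integrable; the domain and range will be clear from the context. Recall that smooth compactly supported functions are dense in $\cB$, and that $\cB$ embeds compactly in $L^2$.

\subsection{One dimension}\label{sub:one}

Fix $M\ge4$. For $\ell,r\in[W-1,W+1]$, define
\[
b(y)=\begin{cases}2&\text{if }y\ge1,\\ 2/y&\text{if }1/M\le y\le1,\\ 4M-2M^2y&\text{if }y\le1/M,\end{cases}
\qquad
\phi_{\ell,r}(x)=\begin{cases}b(r-x)&\text{if }x\ge1,\\ 2x&\text{if }|x|\le1,\\ -b(\ell+x)&\text{if }x\le-1.\end{cases}
\]
Write $\phi=\phi_{\ell,r}$ and $\omega=\phi'\one_{\{|x|>1\}}$. The function $\phi$ is Lipschitz and nondecreasing, and $\phi(x)-2M^2x$ is bounded uniformly in $x$, $\ell$ and $r$. Since $b\ge2$ and $0\le-b'\le b^2/2$, we have almost everywhere
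\begin{align}\label{eqn:pointwise}
\phi^2+\phi'\ge2\qquad\text{and}\qquad\phi^2-\phi'\ge\tfrac12\phi^2-2\ge\omega-2.
\end{align}
Integration by parts shows that, for $f\in\cB$,
\begin{align}\label{eqn:parts}
\|f'\pm\phi f\|^2=\int\big(f'^2+(\phi^2\mp\phi')f^2\big).
\end{align}
Let $\chi_0(x)=\exp(-\int_0^x\phi)$ and $\chi=\chi_0/\|\chi_0\|$, so that $\chi'+\phi\chi=0$.

\begin{lemma}\label{lem:one}
With this notation, the following hold.
\begin{enumerate}
\item[\rm(i)] Every $f\in\cB$ satisfies $\|f'-\phi f\|^2\ge2\|f\|^2$. If $f$ is orthogonal to $\chi$, then also $\|f'+\phi f\|^2\ge2\|f\|^2$.
\item[\rm(ii)] $\int\omega\chi^2\le2e^{10}q$.
\item[\rm(iii)] If $\max\{\ell,r\}=W+1$, then $\int_{|x|\ge W+1/2}\chi^2\ge q/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (i) follows from~\eqref{eqn:pointwise} and~\eqref{eqn:parts}. These also show that the operator $v\mapsto-v'+\phi v$ from $\cB$ to $L^2$ is bounded below, so its range is closed. The orthogonal complement of the range consists of the weak solutions of $f'+\phi f=0$, that is, the multiples of $\chi$. So if $f\in\cB$ is orthogonal to $\chi$, then $f=-v'+\phi v$ for some $v\in\cB$, and $\|v\|\le\|f\|/\sqrt2$. Hence
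\[
\|f\|^2=\int(f'+\phi f)v\le\|f'+\phi f\|\cdot\|f\|/\sqrt2,
\]
which proves (i).

We have $\chi_0^2=e^{-2x^2}$ on $[-1,1]$ and $\chi_0^2\le e^{2-4|x|}$ elsewhere, so $1\le\|\chi_0\|^2\le3$. On $[1,r-1]$ we have $\omega=0$ and $\chi_0^2=e^{2-4x}$. Let $K=\int_{r-1}^\infty\phi'\chi_0^2$. Integrating by parts and using $\phi^2\ge2\phi'$,
\[
K=-2\chi_0(r-1)^2+2\int_{r-1}^\infty\phi^2\chi_0^2\ge-2\chi_0(r-1)^2+4K.
\]
Thus $K\le\chi_0(r-1)^2=e^{6-4r}\le e^{10}q$. The negative half-line is symmetric, and (ii) follows.

For (iii), suppose by symmetry that $r=W+1$. Then $\chi_0(r-y)^2=e^2qy^4$ for $1/M\le y\le1$. The integral is therefore at least $\frac13e^2q\int_{1/4}^{1/2}y^4\,dy\ge q/100$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:walls}}\label{sub:dirac}

Let $\Lambda$ be the Euclidean space with an orthonormal basis $(\mathbf{e}_J)$ indexed by the subsets $J$ of $[N]$. For $i\in[N]$, define orthogonal matrices $\tau_i$ and $\sigma_i$ by
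\[
\tau_i\mathbf{e}_J=(-1)^{|\{j\in J\,:\,j<i\}|}\,\mathbf{e}_{J\triangle\{i\}},\qquad
\sigma_i\mathbf{e}_J=\begin{cases}\tau_i\mathbf{e}_J&\text{if }i\notin J,\\-\tau_i\mathbf{e}_J&\text{if }i\in J.\end{cases}
\]
These are the usual Clifford generators. Each $\tau_i$ is symmetric, each $\sigma_i$ is antisymmetric, and any two of the $2N$ matrices anticommute. In particular, $\sum_jv_j\sigma_j$ has operator norm $|v|$ for all $v\in\R^N$. Also $\sigma_i\tau_i\mathbf{e}_J$ equals $-\mathbf{e}_J$ if $i\notin J$, and $\mathbf{e}_J$ if $i\in J$. A function $\psi=\sum_J\psi_J\mathbf{e}_J$ from $\R^N$ to $\Lambda$ is called {\em even} or {\em odd} if its nonzero components $\psi_J$ all have $|J|$ of that parity.

\begin{proof}[Proof of Lemma~\ref{lem:walls}]
Take $\eta=10^{-4}e^{-10}$, and choose $M\ge4$ with $N/M^2\le\zeta$. For $x\in\R^N$, let
\[
\phi_i(x)=\phi_{\ell_i(x),r_i(x)}(x_i)\qquad\text{and}\qquad\omega_i=\partial_i\phi_i\cdot\one_{\{|x_i|>1\}}.
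\]
On each line parallel to the $i$th axis the walls $\ell_i$ and $r_i$ are constant, so there we are in the setting of Subsection~\ref{sub:one}. The function $\phi_i$ is Lipschitz. It equals $b(r_i(x)-x_i)$, $2x_i$ or $-b(\ell_i(x)+x_i)$, according to the value of $x_i$, so almost everywhere
\begin{align}\label{eqn:gradient}
\Big(\sum_{j\ne i}(\partial_j\phi_i)^2\Big)^{1/2}\le\eta\,\omega_i.
\end{align}

Consider the operator
\[
\mathcal{D}\psi=\sum_{i=1}^N\big(\sigma_i\partial_i\psi+\phi_i\tau_i\psi\big),
\]
which maps even functions in $\cB$ to odd functions in $L^2$. We claim that it has a nontrivial kernel. Let $\mathcal{D}_0$ be the operator obtained by replacing each $\phi_i$ with $\mu x_i$, where $\mu=2M^2$. This is the supersymmetric harmonic oscillator (cf.~\cite{Wit82}). It is self-adjoint with domain $\cB$, and its square acts on the component $\psi_J$ as
\[
\sum_{i=1}^N(-\partial_i^2+\mu^2x_i^2-\mu)+2\mu|J|.
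\]
So $\mathcal{D}_0$ has discrete spectrum, and its kernel is spanned by the even function $e^{-\mu|x|^2/2}\mathbf{e}_\emptyset$. As a map from even functions in $\cB$ to odd functions in $L^2$, it is therefore Fredholm of index $1$. The difference $\mathcal{D}-\mathcal{D}_0$ is multiplication by a bounded matrix function, and so it is compact from $\cB$ to $L^2$. Compact perturbations preserve the index (cf.~\cite[Ch.~IV, \S5]{Kat66}), which proves the claim.

Fix $\psi\in\cB$ with $\mathcal{D}\psi=0$ and $\|\psi\|=1$, and let $Z$ have density $|\psi|^2$. Then $Z$ has finite second moment. The anticommutation relations and integration by parts give
\begin{align}\label{eqn:square}
\|\mathcal{D}\psi\|^2=\int\Big(|\nabla\psi|^2+\sum_i\phi_i^2|\psi|^2+\sum_{i,j}(\partial_j\phi_i)\langle\psi,\sigma_j\tau_i\psi\rangle\Big).
\end{align}
(This identity holds for smooth compactly supported functions, and extends to $\cB$ by density.) Put
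\[
E_i=\sum_{J\not\ni i}\|\partial_i\psi_J+\phi_i\psi_J\|^2+\sum_{J\ni i}\|\partial_i\psi_J-\phi_i\psi_J\|^2\qquad\text{and}\qquad E=\sum_iE_i.
\]
By~\eqref{eqn:parts}, the right side of~\eqref{eqn:square} is $E$ plus the terms with $j\ne i$. The left side is zero, so~\eqref{eqn:gradient} yields
\begin{align}\label{eqn:energy}
E\le\eta\sum_i\int\omega_i|\psi|^2.
\end{align}

Next we show that $E$ is small even compared with $qN$. For each $i$, write $\psi=\alpha_i+\beta_i$ as follows. On almost every line parallel to the $i$th axis, the components of $\psi$ lie in the one-dimensional space $\cB$. If $i\notin J$, let the $J$-component of $\alpha_i$ on this line be the orthogonal projection of $\psi_J$ onto the function $\chi$ of the line. If $i\in J$, let it be zero. Thus $\alpha_i$ and $\beta_i$ are orthogonal on each line, and $E_i$ is unchanged if we replace $\psi$ by $\beta_i$ in its definition.

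We apply the results of Subsection~\ref{sub:one} on each line and integrate over the lines. Lemma~\ref{lem:one}(i) gives $\|\beta_i\|^2\le E_i/2$. From~\eqref{eqn:pointwise} and~\eqref{eqn:parts} we then get
\[
\int\omega_i|\beta_i|^2\le E_i+2\|\beta_i\|^2\le2E_i.
\]
Lemma~\ref{lem:one}(ii) gives $\int\omega_i|\alpha_i|^2\le2e^{10}q$. Since $|\psi|^2\le2|\alpha_i|^2+2|\beta_i|^2$, inequality~\eqref{eqn:energy} becomes $E\le4\eta E+4e^{10}\eta qN$. By the choice of $\eta$,
\begin{align}\label{eqn:small}
2\sum_i\|\beta_i\|^2\le E\le qN/1000.
\end{align}

We can now check the properties of $Z$. By~\eqref{eqn:pointwise} and~\eqref{eqn:parts} applied to $\psi$ itself,
\[
\int|\nabla\psi|^2+\frac12\sum_i\int\phi_i^2|\psi|^2\le E+2N\le3N.
\]
As $|\nabla|\psi||\le|\nabla\psi|$, we have $I(Z)\le12N$. If $x_i\ge r_i(x)$ or $x_i\le-\ell_i(x)$, then $|\phi_i(x)|\ge b(0)=4M$. So the event in~\eqref{eqn:between} fails with probability at most $6N/(4M)^2\le\zeta$.

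Finally, suppose that (b) fails. Then for each $i$ the set $O_i$ on which $\max\{\ell_i,r_i\}=W+1$ satisfies $\int_{O_i}|\psi|^2\ge1/2$. This set is a union of lines parallel to the $i$th axis, so $\int_{O_i}|\alpha_i|^2\ge1/2-\|\beta_i\|^2$. Using $|\psi|^2\ge\frac12|\alpha_i|^2-|\beta_i|^2$ and Lemma~\ref{lem:one}(iii), we obtain
\[
\Pr\big(|Z_i|\ge W+\tfrac12\big)\ge\frac q{200}\int_{O_i}|\alpha_i|^2-\|\beta_i\|^2\ge\frac q{400}-2\|\beta_i\|^2.
\]
By~\eqref{eqn:small}, the sum over $i$ is at least $qN/400-qN/1000\ge\delta N$. So (a) holds.
\end{proof}

\section{Gaussian estimates}\label{sec:gauss}

It remains to prove Lemmas~\ref{lem:lipschitz} and~\ref{lem:entropy}. In this section $\xi\in\R^n$ is a random vector with density $\gamma_s$. The first lemma is a standard property of the heat semigroup (cf.~\cite{BaLe96} for a sharper form), and its proof is short.

\begin{proof}[Proof of Lemma~\ref{lem:lipschitz}]
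The function $u=u_F$ is smooth, and $0<u<1$. Differentiation under the integral gives $\nabla\log u(z)=a/s$, where $a=\Exp(\xi\mid z+\xi\in F)$. By Jensen's inequality,
\[
e^{|a|^2/s}\le\Exp\big(e^{\langle a,\xi\rangle/s}\mid z+\xi\in F\big)\le e^{|a|^2/(2s)}/u(z).
\]
Hence $|\nabla\log u|^2\le(2/s)\log(1/u)$, that is, $|\nabla\sqrt{\log(1/u)}|\le(2s)^{-1/2}$.
\end{proof}

For the second lemma we require three classical inequalities. Write $h(X)=-\int p\log p$ for the entropy of a random point $X$ with density $p$. It is finite if $X$ has finite second moment and either bounded density or finite Fisher information. Write $d_2(X,Y)$ for the Wasserstein distance, so that $d_2(X,Y)^2$ is the infimum of $\Exp|X-Y|^2$ over all couplings. Let $X$ and $Y$ have finite second moments and finite entropies.
\begin{itemize}
\item By de Bruijn's identity~\cite{Sta59}, if $Y$ is independent of $\xi$, then
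\begin{align}\label{eqn:deBruijn}
h(Y+\xi)\le h(Y)+sI(Y)/2.
\end{align}
\item By Talagrand's transportation inequality~\cite{Tal96}, if $X$ has density $p$, then for all $z\in\R^n$
\begin{align}\label{eqn:Talagrand}
d_2(X,z+\xi)^2\le2s\int p(x)\log\frac{p(x)}{\gamma_s(x-z)}\,dx.
\end{align}
\item By the HWI inequality of Otto and Villani~\cite{OtVi00}, in its form for Lebesgue measure~\cite[Cor.~20.13]{Vil09},
\begin{align}\label{eqn:HWI}
h(X)\le h(Y)+d_2(X,Y)\sqrt{I(Y)}.
\end{align}
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $\rho$ be the density of $Z$, and let $\Omega$ be the set on which both $u_F$ and $u_{F'}$ are at least $e^{-4t}$. Given $Z=z$, choose $X$ and $X'$ independently as follows. If $z\in\Omega$, then they are distributed as $z+\xi$ conditioned to lie in $F$ and in $F'$, respectively. Otherwise both are distributed as $z+\xi$. Let $p$ and $p'$ be the unconditional densities of $X$ and $X'$.

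The conditional density of $X$ given $Z=z$ is always at most $e^{4t}\gamma_s(x-z)$. In particular, $p$ is bounded. Take $\xi$ independent of $Z$. By~\eqref{eqn:Talagrand} and the convexity of $d_2^2$ under mixtures, $d_2(X,Z+\xi)^2\le8st$, so $X$ has finite second moment. Since $I(Z+\xi)\le I(Z)\le12t/s$, inequalities~\eqref{eqn:deBruijn} and~\eqref{eqn:HWI} give
\[
h(X)\le h(Z)+6t+\sqrt{96}\,t\le h(Z)+16t.
\]

Let $T=\log(p(X)/\rho(Z))$. We have just shown that $\Exp T\ge-16t$. On the other hand,
\[
\Exp e^T\le e^{4t}\iint p(x)\gamma_s(x-z)\,dz\,dx=e^{4t},
\]
so Jensen's inequality gives $\Exp\max\{T,0\}\le\log(1+e^{4t})\le5t$. It follows that $\Exp\max\{-T,0\}\le21t$, and by Markov's inequality $\Pr(T<-168t)\le1/8$. The same argument applies to $X'$. Thus with probability at least $1/4$ we have both $Z\in\Omega$ and $\min\{p(X),p'(X')\}\ge e^{-168t}\rho(Z)$. Therefore
\begin{align*}
\tfrac14e^{-168t}&\le\Exp\Big(\one_{\{Z\in\Omega\}}\frac{\min\{p(X),p'(X')\}}{\rho(Z)}\Big)\\
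&\le e^{8t}\int_F\int_{F'}\min\{p(x),p'(y)\}\int_{\R^n}\gamma_s(x-z)\gamma_s(y-z)\,dz\,dy\,dx.
\end{align*}
The innermost integral equals $\gamma_{2s}(x-y)$, and $\frac14e^{-176t}\ge e^{-180t}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The exponent $2$ in Theorem~\ref{thm:main} comes from two constraints on the variance $s$ of a step. A degree of $e^{O(t)}$ lets the graph detect Gaussian deviations of length about $\sqrt{st}$, and this length must be a large constant for the walls to move slowly. The same degree must pay for an entropy increase of order $sN$ in each step. Together these give $s$ of order $1/t$ and $N$ of order $t^2$. We prove no matching upper bound here. Our constant $C$ is extremely small, mainly because of the factor $e^{-4W}$ lost in crossing the band, and we have not tried to optimise it.

The lists that give the lower bounds in~\cite{FKK14} and~\cite{EKT19} are separated in a stronger sense than ours: any two lists on opposite sides share at most one colour, whether or not the vertices are adjacent. Our lists are far from having this property, so a weakened form of Conjecture~\ref{conj:EKT} may survive.

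\begin{problem}
Let $G$ be a bipartite graph of maximum degree $\Delta$, and suppose that every list on one side meets every list on the other side in at most one colour. Do lists of size $O(\log\Delta)$ guarantee a proper colouring?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Alo00}
N.~Alon.
Degrees and choice numbers.
{\em Random Structures Algorithms}, 16:364--368, 2000.

\bibitem{AlKr98}
N.~Alon and M.~Krivelevich.
The choice number of random bipartite graphs.
{\em Ann. Comb.}, 2:291--297, 1998.

\bibitem{BaLe96}
D.~Bakry and M.~Ledoux.
L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator.
{\em Invent. Math.}, 123:259--281, 1996.

\bibitem{ERT80}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
{\em Congr. Numer.}, 26:125--157, 1980.

\bibitem{ErSa63}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
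{\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{EKT19}
L.~Esperet, R.~J. Kang, and S.~Thomass\'e.
Separation choosability and dense bipartite induced subgraphs.
{\em Combin. Probab. Comput.}, 28:720--732, 2019.

\bibitem{FKK14}
Z.~F\"uredi, A.~Kostochka, and M.~Kumbhat.
Choosability with separation of complete multipartite graphs and hypergraphs.
{\em J. Graph Theory}, 76:129--137, 2014.

\bibitem{Gro19}
M.~Gromov.
Four lectures on scalar curvature.
arXiv:1908.10612, 2019.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
{\em Random Graphs}.
Wiley, 2000.

\bibitem{Kat66}
T.~Kato.
{\em Perturbation Theory for Linear Operators}.
Springer, 1966.

\bibitem{KoZh08}
A.~V. Kostochka and X.~Zhu.
Adapted list coloring of graphs and hypergraphs.
{\em SIAM J. Discrete Math.}, 22:398--408, 2008.

\bibitem{KTV98}
J.~Kratochv\'il, Z.~Tuza, and M.~Voigt.
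Brooks-type theorems for choosability with separation.
{\em J. Graph Theory}, 27:43--49, 1998.

\bibitem{KLST20}
M.~Kwan, S.~Letzter, B.~Sudakov, and T.~Tran.
Dense induced bipartite subgraphs in triangle-free graphs.
{\em Combinatorica}, 40:283--305, 2020.

\bibitem{Mar25}
A.~Martinsson.
Triangle-free $d$-degenerate graphs have small fractional chromatic number.
arXiv:2501.18238, 2025.

\bibitem{NeRo89}
J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Chromatically optimal rigid graphs.
{\em J. Combin. Theory Ser. B}, 46:133--141, 1989.

\bibitem{OtVi00}
F.~Otto and C.~Villani.
Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality.
{\em J. Funct. Anal.}, 173:361--400, 2000.

\bibitem{Sta59}
A.~J. Stam.
Some inequalities satisfied by the quantities of information of Fisher and Shannon.
{\em Information and Control}, 2:101--112, 1959.

\bibitem{Tal96}
M.~Talagrand.
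Transportation cost for Gaussian and other product measures.
{\em Geom. Funct. Anal.}, 6:587--600, 1996.

\bibitem{Vil09}
C.~Villani.
{\em Optimal Transport: Old and New}.
Springer, 2009.

\bibitem{Viz76}
V.~G. Vizing.
Coloring the vertices of a graph in prescribed colors (in Russian).
{\em Diskret. Analiz}, 29:3--10, 1976.

\bibitem{WXY21}
J.~Wang, Z.~Xie, and G.~Yu.
A proof of Gromov's cube inequality on scalar curvature.
arXiv:2105.12054, 2021.

\bibitem{Wit82}
E.~Witten.
Supersymmetry and Morse theory.
{\em J. Differential Geom.}, 17:661--692, 1982.

\bibitem{YuYu26}
J.~Yu and G.~Yu.
A counterexample to the Alon--Krivelevich conjecture and a new lower bound for choosability of bipartite graphs.
arXiv:2610.42094, 2026.

\end{thebibliography}

\end{document}
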